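\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\f{\mathfrak f}
\def\ii{\sqrt{-1}}
\def\ddb{\partial\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[Pluriclosed and balanced metrics]{Pluriclosed and balanced metrics on complex manifolds with maximal torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
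\keywords{LVMB manifold, moment-angle manifold, pluriclosed metric, balanced metric, fan, stress matrix}
\subjclass[2020]{Primary 53C55, Secondary 14M25, 32M05, 52C25, 57S12}

\begin{abstract}
We determine which compact complex manifolds with maximal torus actions admit pluriclosed metrics, and which admit balanced metrics. The criteria are stated in terms of the associated fan, which may be irrational or non-polytopal. In particular they decide both questions for all LVMB manifolds. We also find a pluriclosed LVMB manifold that is not an LVM manifold.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A Hermitian metric $\omega$ on a complex manifold of dimension $N$ is called \emph{pluriclosed} (or SKT) if $\ddb\omega=0$, and \emph{balanced} if $d\omega^{N-1}=0$. K\"ahler metrics have both properties. For a complete nonsingular toric variety, the existence of a K\"ahler metric can be read off from the fan, which has to be polytopal. We look for criteria of this kind for the two weaker properties, in a class of manifolds most of which are not K\"ahler.

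An effective holomorphic action of a compact torus $G$ on a compact connected complex manifold $M$ is \emph{maximal} if some isotropy subgroup has dimension $\dim_\R M-\dim G$. Such manifolds are classified in \cite{Ishida1}. Among them are the LVM manifolds \cite{Meersseman}, the more general LVMB manifolds \cite{Bosio}, and the complex moment-angle manifolds \cite{PU}. Each of them carries a canonical holomorphic foliation, whose transverse structure is encoded by a complete simplicial fan with marked ray generators \cite{Ishida3}. This fan need not be rational. It need not be polytopal either, and then the foliation is not transversely K\"ahler \cite{Ishida2}.

We answer the following two questions.
\begin{enumerate}
\item When does $M$ admit a pluriclosed metric?
\item When does $M$ admit a balanced metric?
\end{enumerate}
Here are three situations that have been studied before.

\begin{exam}[Toric varieties]
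A complete nonsingular toric variety is Moishezon. Hence it is balanced \cite{AB2}, and it is pluriclosed only when it is projective \cite{Chiose}.
\end{exam}
\begin{exam}[Calabi--Eckmann manifolds]
The Calabi--Eckmann manifold $S^{2a+1}\times S^{2b+1}$ is not balanced when $a+b>0$ \cite{Michelsohn}. It is pluriclosed exactly when $a,b\leq1$ \cite{Cavalcanti}.
\end{exam}
\begin{exam}[Torus bundles over K\"ahler manifolds]\label{exam:bundle}
Consider a principal torus bundle of even rank over a compact K\"ahler manifold, with real characteristic classes $c_1,\dots,c_{2k}$ of type $(1,1)$. If $\sum c_a^2=0$, then the total space carries a complex structure with a pluriclosed metric, see \cite{GGP,Swann}. Positivity is obtained by adding a large multiple of a K\"ahler form of the base.
\end{exam}

The closest earlier work is that of Thiella \cite{Thiella}. He studies special Hermitian metrics on the LVMB manifolds that are bundles over nonsingular toric varieties. In \cite[Remark 2.13]{Thiella} he asks what holds for arbitrary LVMB manifolds, and expects the general case to need other methods. We settle this for pluriclosed and balanced metrics. Locally conformally K\"ahler metrics are not considered here.

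We prove three main results. The first one, Theorem \ref{theo:pluriclosed}, says that $M$ is pluriclosed if and only if two conditions hold. One is a quadratic relation like the one in Example \ref{exam:bundle}. The other is a convexity condition, imposed only on certain walls of the fan that we call flat. No transverse K\"ahler form is needed. Positivity comes instead from averaging a degenerate, piecewise constant solution of $\ddb\omega=0$. The second result, Theorem \ref{theo:balanced}, says that $M$ is balanced if and only if the cocharacters of its invariant divisors satisfy a linear relation with positive coefficients. The third result, Theorem \ref{theo:LVMB}, concerns LVMB manifolds other than tori and projective spaces. Such a manifold is balanced if and only if it has no indispensable point. It is pluriclosed if and only if its fan has no stress with a certain positivity property, and polytopality plays no role. As an application we construct a $2$-connected pluriclosed $7$-fold that is a torus bundle over a non-projective toric threefold. We also construct $2$-connected pluriclosed manifolds with arbitrary torsion in their cohomology.

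Section \ref{sec:prelim} fixes coordinates and writes down the equation $\ddb\omega=0$ for invariant forms. Pluriclosed metrics are treated in Section \ref{sec:pluriclosed} and balanced metrics in Section \ref{sec:balanced}. Section \ref{sec:LVMB} contains the third result and the examples.

\section{Preliminaries}\label{sec:prelim}
\subsection{Maximal torus actions and fans}\label{subsec:fans}
Let $M$ be a compact connected complex manifold with a maximal action of $G$, and let $\g$ be the Lie algebra of $G$. By \cite{Ishida1}, $M$ is equivariantly biholomorphic to a quotient $X(\Delta)/H$ of the following kind, and every such quotient has a maximal action.
\begin{enumerate}
\item $\Delta$ is a fan in $\g$, nonsingular for the lattice $\ker\exp_G$, and $X(\Delta)$ is its toric variety.
\item $\f\subset\g$ is a linear subspace with a complex structure $I$. We put $\h:=\{a+\ii Ia\mid a\in\f\}\subset\g^\C$ and $H:=\exp\h\subset G^\C$.
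\item The map $\g\to\g/\f$ sends the cones of $\Delta$ bijectively onto the cones of a complete simplicial fan $\Sigma$.
\end{enumerate}
The group $H\cong\h$ acts freely and properly on $X(\Delta)$. For $a\in\g$ let $X_a$ be the fundamental vector field on $M$. If $a\in\f$, then $JX_a=X_{Ia}$, and these fields span the canonical foliation.

Choose a complement $V$ of $\f$ in $\g$ and identify it with $\g/\f$. We write $a=(a',a'')\in\f\oplus V$ and $n:=\dim V$. If $n=0$, then $M$ is a complex torus and all our criteria hold trivially, so we assume $n\geq1$. Let
\[
\lambda_i=(u_i,v_i)\in\f\oplus V,\qquad i=1,\dots,m,
\]
be the primitive generators of the rays of $\Delta$, and let $D_i\subset M$ be the corresponding invariant divisors. The vectors $v_i$ generate the rays of $\Sigma$. We write $i\in\sigma$ when $v_i$ lies in the cone $\sigma$. We write $i\sim j$ when $v_i$ and $v_j$ lie in a common cone; in particular $i\sim i$.

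By a \emph{piecewise linear} map on $V$ we mean a continuous map that is linear on each cone of $\Sigma$. Let $u\colon V\to\f$ be the piecewise linear map with $u(v_i)=u_i$. Its graph is the support of $\Delta$. For a maximal cone $\sigma$, let $u_\sigma$ be the linear map that agrees with $u$ on $\sigma$.

A \emph{wall} is a cone $W\in\Sigma$ of dimension $n-1$. We fix a nonzero linear form $\ell_W$ vanishing on it. Let $\sigma,\sigma'$ be the two maximal cones containing $W$. Their $n+1$ generators satisfy a relation
\begin{equation}\label{eq:wall}
\sum a_iv_i=0
\end{equation}
in which the two generators outside $W$ have positive coefficients. A piecewise linear function $\phi$ is \emph{strictly convex across} $W$ if $\sum a_i\phi(v_i)>0$.

\begin{defn}
The wall $W$ is \emph{flat} if $u_\sigma=u_{\sigma'}$, or equivalently if $\sum a_i\lambda_i=0$. Otherwise it is \emph{bent}.
\end{defn}

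\subsection{Coordinates}\label{subsec:coordinates}
Put $E:=(\f,I)\oplus V^\C$, with coordinates $(\eta,\zeta)$. The map
\[
\g^\C\to E,\qquad a+\ii b\mapsto(a'+Ib',\,a''+\ii b''),
\]
is $\C$-linear and surjective with kernel $\h$. Thus $E$ is the universal cover of the open orbit $M^\circ:=G^\C/H$. The torus $G$ acts through translations by $\g\subset E$. So a $G$-invariant function on $M^\circ$ is the same as a function of $x:=\im\zeta\in V$. On such functions $JX_a$ acts as the derivative in the direction $a''$, which we denote by $\partial_a$.

Let $\sigma$ be a maximal cone. Write $\zeta=\sum_{i\in\sigma}\zeta_iv_i$ and $x=\sum_{i\in\sigma}x_iv_i$, and put
\[
z_i:=e^{2\pi\ii\zeta_i},\qquad \eta_\sigma:=\eta-\sum_{i\in\sigma}\zeta_iu_i=\eta-u_\sigma(\zeta).
\]
Here $u_\sigma$ is extended $\C$-linearly. The affine toric variety of the cone of $\Delta$ over $\sigma$ is covered by $\C^n\times\f^\C$ through $(z,b)\mapsto\exp(b)\cdot z$. After dividing by $H$, we see that $(z,\eta_\sigma)\in\C^n\times\f$ are local holomorphic coordinates on an invariant open set $U_\sigma\subset M$. These sets cover $M$. In $U_\sigma$ we have $D_i=\{z_i=0\}$ and $|z_i|=e^{-2\pi x_i}$, and $X_{\lambda_i}$ rotates $z_i$.

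For $c>0$ put $\sigma_c:=\{x\in V\mid x_i\geq-c\text{ for all }i\in\sigma\}$. Every compact subset of $V$ lies in some $\sigma_c$.

\begin{lemm}\label{lemm:decay}
Let $F$ be a smooth invariant function on $M$ that vanishes on $D_i$, and let $i\in\sigma$. Then $F$ and each of its derivatives in $x$ are $O(e^{-2\pi x_i})$ on $\sigma_c$.
\end{lemm}
\begin{proof}
Modulo $G$, a point with $x\in\sigma_c$ lies in the compact set where $\eta_\sigma=0$ and $|z_j|\leq e^{2\pi c}$ for all $j$. On this set $|F|\leq C|z_i|$. Since $JX_a$ is tangent to $D_i$, the function $\partial_aF$ satisfies the same hypotheses as $F$.
\end{proof}

\subsection{Invariant $(1,1)$-forms}
We identify real $(1,1)$-forms with fields of Hermitian forms. An invariant one on $M^\circ$ is a function on $V$ with values in the Hermitian forms on $E$. For $\f=0$ this is the formalism of superforms \cite{Lagerberg}. Take complex coordinates $\eta_a$ on $\f$ and coordinates $\zeta_j$ given by a real basis of $V$. The coefficient matrix then has blocks $(\omega_{ab})$, $(\omega_{ak})$ and $(K_{jk})$, of types $\eta\bar\eta$, $\eta\bar\zeta$ and $\zeta\bar\zeta$. In the next lemma $\partial_j=\partial/\partial x_j$.

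\begin{lemm}\label{lemm:equations}
An invariant real $(1,1)$-form on $M^\circ$ is $\ddb$-closed if and only if, for all indices,
\begin{align}
&\partial_j\partial_k\omega_{ab}=0,\label{eq:one}\\
&\partial_j(\partial_k\omega_{al}-\partial_l\omega_{ak})=0,\label{eq:two}\\
&\partial_j\partial_lK_{ik}-\partial_i\partial_lK_{jk}-\partial_j\partial_kK_{il}+\partial_i\partial_kK_{jl}=0.\label{eq:three}
\end{align}
Every matrix of the form $K_{jk}=\partial_j\Theta_k+\partial_k\Theta'_j$ satisfies \eqref{eq:three}. Conversely, a real symmetric solution $S$ of \eqref{eq:three} on $V$ has the form $S_{jk}=\frac12(\partial_j\Xi_k+\partial_k\Xi_j)$.
\end{lemm}
\begin{proof}
On functions of $x$ the $\eta$-derivatives vanish, and $\partial^2/\partial\zeta_j\partial\bar\zeta_k=\frac14\partial_j\partial_k$. The three equations are the coefficients in $\ddb\omega$ of the monomials with two, one and no factors $d\eta$, $d\bar\eta$. The second assertion follows by substitution.

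The last assertion is Saint-Venant's compatibility theorem. By \eqref{eq:three} there is a skew-symmetric $R$ with $\partial_kR_{ij}=\partial_iS_{jk}-\partial_jS_{ik}$. Then $\sum_j(S_{jk}+R_{jk})dx_j$ is closed for each $k$, and we let $\Xi_k$ be a primitive.
\end{proof}

\section{Pluriclosed metrics}\label{sec:pluriclosed}
\begin{theo}\label{theo:pluriclosed}
Let $M$ be as in Subsection \ref{subsec:fans}. Then $M$ admits a pluriclosed metric if and only if both of the following hold.
\begin{enumerate}
\item[(P1)] There are a Hermitian inner product $h$ on $(\f,I)$ and linear forms $\xi_1,\dots,\xi_m\in V^*$ such that
\begin{equation}\label{eq:P1}
\xi_i(v_j)+\xi_j(v_i)=2\re h(u_i,u_j)\qquad\text{whenever }i\sim j.
\end{equation}
\item[(P2)] Some piecewise linear function is strictly convex across every flat wall.
\end{enumerate}
\end{theo}

We write $\langle\,,\rangle:=\re h$ and $|\cdot|$ for its norm. Let $\xi\colon V\to V^*$ be the piecewise linear map with $\xi(v_i)=\xi_i$, and define $\xi_\sigma$ in the same way as $u_\sigma$. By bilinearity, \eqref{eq:P1} is equivalent to
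\begin{equation}\label{eq:polar}
\xi_\sigma(y)(y')+\xi_\sigma(y')(y)=2\langle u_\sigma y,u_\sigma y'\rangle
\end{equation}
for all maximal cones $\sigma$ and all $y,y'\in V$.

\begin{rema}
The basic cohomology ring of the canonical foliation is the ring of piecewise polynomials on $\Sigma$ modulo the ideal generated by $V^*$. This is proved in \cite{Ishida3} for polytopal fans and in \cite{IKP} in general. The components of $u$ in an orthonormal basis define classes $c_a$ of degree $2$. Equation \eqref{eq:polar} says that $|u(x)|^2=\xi(x)(x)$, so (P1) is the relation $\sum c_a^2=0$. We shall not use this description.
\end{rema}

\subsection{Necessity}
Suppose that $M$ has a pluriclosed metric. By averaging we may assume that it is $G$-invariant. Let $h$ be its restriction to $\f$. Let $\gamma$ be the underlying Riemannian metric, and write $\gamma(a,b):=\gamma(X_a,X_b)$ for $a,b\in\g$. These are smooth invariant functions on $M$.

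\begin{lemm}\label{lemm:potential}
The inner product $h$ is constant. There is a linear map $\g\to C^\infty(V)$, $a\mapsto F_a$, such that
\begin{equation}\label{eq:potential}
\gamma(a,b)=\langle a',b'\rangle+\tfrac12(\partial_aF_b+\partial_bF_a).
\end{equation}
\end{lemm}
\begin{proof}
The coefficients of the metric are its values on vector fields defined on all of $M$, so they are bounded on $V$. By \eqref{eq:one}, $h$ is affine in $x$, hence constant. The metric therefore has the form
\begin{equation}\label{eq:blocks}
h(\eta,\eta)-2\re h(\eta,A\zeta)+K(\zeta,\zeta),
\end{equation}
where $A$ is a bounded $\f$-valued $1$-form on $V$, extended $\C$-linearly. By \eqref{eq:two}, $dA$ is constant. Stokes' theorem on large squares shows that $dA=0$. So $A=df$ for some $f\colon V\to\f$.

The symmetric matrix $\re K$ satisfies \eqref{eq:three}. Let $\Xi\colon V\to V^*$ be given by Lemma \ref{lemm:equations}. Then $F_a:=\Xi(a'')-2\langle a',f\rangle$ satisfies \eqref{eq:potential}.
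\end{proof}

The function $\gamma(\lambda_i,\lambda_i)$ vanishes on $D_i$. By Lemma \ref{lemm:decay},
\[
e_i(x):=\int_0^\infty\gamma(\lambda_i,\lambda_i)(x+tv_i)\,dt
\]
is a smooth positive function on $V$. If $i\in\sigma$, then $e_i$ and its derivatives are $O(e^{-2\pi x_i})$ on $\sigma_c$.

\begin{lemm}\label{lemm:affine}
There are $r_i\in\R$ and $\xi_i\in V^*$ such that $F_{\lambda_i}+e_i=r_i-\xi_i$.
\end{lemm}
\begin{proof}
By \eqref{eq:potential}, the derivative of $F_{\lambda_i}+e_i$ in the direction $v_i$ is the constant $-|u_i|^2$. Hence its Hessian is invariant under translation along $v_i$. Equation \eqref{eq:potential} also gives
\[
\partial_a\partial_bF_{\lambda_i}=\partial_a\gamma(\lambda_i,b)+\partial_b\gamma(\lambda_i,a)-\partial_{\lambda_i}\gamma(a,b).
\]
The right-hand side is a smooth function on $M$. It vanishes on $D_i$, because $X_{\lambda_i}$ does and because $JX_a$, $JX_b$ are tangent to $D_i$. So the Hessian of $F_{\lambda_i}+e_i$ at $x+tv_i$ tends to $0$ as $t\to\infty$. It is therefore identically zero.
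\end{proof}

\begin{prop}\label{prop:necessary}
If $M$ admits a pluriclosed metric, then {\rm(P1)} and {\rm(P2)} hold.
\end{prop}
\begin{proof}
Let $\sigma$ be a maximal cone and $i,j\in\sigma$. By Lemmas \ref{lemm:potential} and \ref{lemm:affine},
\[
2\gamma(\lambda_i,\lambda_j)=2\langle u_i,u_j\rangle-\xi_i(v_j)-\xi_j(v_i)-\partial_{\lambda_i}e_j-\partial_{\lambda_j}e_i.
\]
Evaluate this at $t\sum_{k\in\sigma}v_k$ and let $t\to\infty$. The left-hand side and the last two terms tend to $0$, which gives \eqref{eq:P1}.

Let $\phi$ be the piecewise linear function with $\phi(v_i)=r_i$. Let $W$ be a flat wall, with relation \eqref{eq:wall}. Then $\sum a_i\lambda_i=0$, so $\sum a_iF_{\lambda_i}=0$ and
\begin{equation}\label{eq:area}
\sum a_ie_i=\sum a_i(r_i-\xi_i).
\end{equation}
We evaluate \eqref{eq:area} at $tv$, where $v:=\sum_{j\in W}v_j$, and let $t\to\infty$. For $j\in W$ we have $e_j(tv)\to0$. Let $v_i$ be one of the two generators outside $W$, and use the chart of the cone spanned by $W$ and $v_i$. By dominated convergence, $e_i(tv)$ tends to the integral over $s\geq0$ of $\gamma(\lambda_i,\lambda_i)$ at the points where $z_i=e^{-2\pi s}$ and $z_j=0$ for $j\in W$. Since $X_{\lambda_i}\neq0$ at these points, the limit is positive.

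Thus the left-hand side of \eqref{eq:area} has a finite positive limit. The right-hand side is affine in $t$, so it is constant in $t$. Its value at $t=0$ is $\sum a_i\phi(v_i)$, which is therefore positive.
\end{proof}

\subsection{Construction}
Assume (P1) and (P2), and let $\phi$ be a function as in (P2). Fix a Euclidean norm on $V$ and let $B_r$ be the open ball of radius $r$ about $0$. Let $\chi_r\geq0$ be a smooth function of integral $1$ that is positive exactly on $B_r$.

Let $1_\sigma$ be the indicator function of a maximal cone $\sigma$. Let $\delta_W$ be the Lebesgue measure on a wall $W$. Let $\kappa_i$ be the piecewise linear function with $\kappa_i(v_j)=\delta_{ij}$. We put
\[
w_\sigma:=1_\sigma*\chi_2,\qquad w_W:=\delta_W*\chi_1,\qquad\psi_i:=\exp(-4\pi\,\kappa_i*\chi_{1/2}).
\]
The distributional Hessian of $\phi$ is $\sum_Wd_W\ell_W^2\,\delta_W$ for some constants $d_W$, and $d_W>0$ for every flat wall. On $M^\circ$ define
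\begin{equation}\label{eq:forms}
\Omega:=\sum_\sigma w_\sigma\,h(d\eta_\sigma,d\eta_\sigma),\qquad
\beta:=\sum_Wd_Ww_W\,|\ell_W(d\zeta)|^2,\qquad\psi:=\sum_i\psi_i.
\end{equation}

\begin{lemm}\label{lemm:smooth}
The forms $\Omega$, $\beta$ and the function $\psi$ extend smoothly to $M$.
\end{lemm}
\begin{proof}
Let $o\in M$ lie in the $G^\C$-orbit corresponding to $\tau\in\Sigma$, and choose a maximal cone $\sigma\supset\tau$. For points of $M^\circ$ near $o$, the coordinates $x_j$ with $j\in\sigma\setminus\tau$ stay bounded, and the coordinates $x_i$ with $i\in\tau$ are as large as we please. So a point $y\in x+B_2$ belongs only to cones that contain $\tau$. Whether it belongs to a given one of them depends only on $y$ modulo $\spn\tau$.

It follows that near $o$ the functions $w_{\sigma'}$ and $w_W$ depend only on the $x_j$ with $j\notin\tau$. They vanish unless $\sigma'$, respectively $W$, contains $\tau$. In that case $d\eta_{\sigma'}-d\eta_\sigma$ and $\ell_W(d\zeta)$ involve only the $d\zeta_j$ with $j\notin\tau$, and these are holomorphic near $o$. Hence $\Omega$ and $\beta$ are smooth at $o$.

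On a cone containing $v_j$, the derivative of $\kappa_i$ in the direction $v_j$ is $\delta_{ij}$. So near $o$ each $\psi_i$ is a smooth positive function of the $x_j$ with $j\notin\tau$, multiplied by $|z_i|^2$ if $i\in\tau$.
\end{proof}

\begin{lemm}\label{lemm:closed}
We have $\ddb\Omega=0$ and $d\beta=0$.
\end{lemm}
\begin{proof}
It suffices to work on $M^\circ$. There $\beta$ is a constant multiple of $\ii\ddb(\phi*\chi_1)$, so it is closed.

Since $\sum w_\sigma=1$, the form $\Omega$ has the shape \eqref{eq:blocks} with constant $h$ and with
\[
A=d(u*\chi_2),\qquad K_{jk}=h(\partial_ju,\partial_ku)*\chi_2.
\]
So \eqref{eq:one} and \eqref{eq:two} hold. Since $\xi$ is continuous, \eqref{eq:polar} shows that $\re K$ is the symmetrized derivative of $\xi*\chi_2$.

The pull-back $u^*(\im h)$ of the constant $2$-form $\im h$ is a closed current on $V$. Indeed, it is the $L^1_{\mathrm{loc}}$-limit of the pull-backs by smooth approximations of the Lipschitz map $u$. Hence $\im K$ is a closed $2$-form on $V$, and $\im K_{jk}=\partial_j\Theta_k-\partial_k\Theta_j$ for some $\Theta$. By Lemma \ref{lemm:equations}, both $\re K$ and $\im K$ satisfy \eqref{eq:three}.
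\end{proof}

The form $\Omega$ is semipositive. The next lemma describes its kernel. We denote by $\Lambda$ the Hermitian form of $\ii\ddb\psi$.

\begin{lemm}\label{lemm:kernel}
Let $Y\neq0$ be a tangent vector at $o\in M$ with $\Omega(Y,Y)=0$. Then $\beta(Y,Y)\geq0$. If $\beta(Y,Y)=0$, then $\Lambda(Y,Y)>0$.
\end{lemm}
\begin{proof}
Let $\tau$ be as in the proof of Lemma \ref{lemm:smooth}. The point $o$ determines $x$ modulo $\spn\tau$. We fix a representative $x\in V$ whose coordinates along $\tau$ are large. Call a cone \emph{$r$-close} if it meets $x+B_r$. Every $2$-close cone contains $\tau$. Moreover $w_\sigma(o)>0$ exactly when $\sigma$ is $2$-close, and $w_W(o)>0$ exactly when $W$ is $1$-close.

By assumption $d\eta_\sigma(Y)=0$ for all $2$-close maximal cones $\sigma$. Let $W=\sigma\cap\sigma'$ be a $2$-close bent wall. Then $\sigma$ and $\sigma'$ are $2$-close, and $\eta_\sigma-\eta_{\sigma'}$ is $\ell_W(\zeta)$ times a nonzero vector of $\f$. Hence $\ell_W(d\zeta)$ vanishes on $Y$. So only flat walls contribute to $\beta(Y,Y)$, and $\beta(Y,Y)\geq0$.

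Suppose that $\beta(Y,Y)=0$. Then $\ell_W(d\zeta)$ vanishes on $Y$ for every $1$-close wall $W$. For a $1$-close maximal cone $\sigma$, let $\rho$ be the face spanned by $\tau$ and by those $v_i$, $i\in\sigma\setminus\tau$, for which $d\zeta_i(Y)\neq0$. This is the smallest face containing $\tau$ whose complex span contains $d\zeta(Y)$ modulo $\spn_\C\tau$. It lies in every $1$-close wall of $\sigma$, so it does not change when we cross such a wall. Any two $1$-close maximal cones are joined by a chain of such crossings, along a generic segment in $x+B_1$. Thus $\rho$ is independent of $\sigma$, and $x+B_1$ is covered by cones containing $\rho$.

Fix a $1$-close maximal cone $\sigma$. Let $S$ be the germ of complex submanifold through $o$ on which $\eta_\sigma$ and the $z_j$ with $j\in\sigma\setminus\rho$ are constant. Then $Y$ is tangent to $S$, and $(z_i)_{i\in\rho}$ are coordinates on $S$. A point of $S\cap M^\circ$ near $o$ lies over $x+\sum_{i\in\rho}t_iv_i$, where $t_i\geq0$ for $i\in\tau$ and the other $t_i$ are small. During such a translation the ball $x+B_{1/2}$ stays in the union of the cones containing $\rho$. Hence $\kappa_i*\chi_{1/2}$ changes by $t_i$ if $i\in\rho$, and does not change otherwise. Therefore
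\[
\psi|_S=C_0+\sum_{i\in\rho}C_i|z_i|^2
\]
with constants $C_i>0$ for $i\in\rho$. This gives $\Lambda(Y,Y)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:pluriclosed}]
Necessity is Proposition \ref{prop:necessary}. Assume (P1) and (P2). In the unit tangent bundle of an auxiliary metric, let $Z$ be the compact set on which $\Omega$ vanishes. By Lemma \ref{lemm:kernel} and compactness, $\beta+\delta\Lambda$ is positive on $Z$ for some small $\delta>0$. Since $\Omega\geq0$, compactness shows again that
\begin{equation}\label{eq:metric}
\Omega+\epsilon(\beta+\delta\Lambda)
\end{equation}
is positive definite for small $\epsilon>0$. It is pluriclosed by Lemma \ref{lemm:closed}.
\end{proof}

\section{Balanced metrics}\label{sec:balanced}
Put $N:=\dim_\C M$. We use two results on currents.
\begin{enumerate}
\item A compact complex manifold is balanced if and only if it carries no nonzero positive current of bidegree $(1,1)$ that is the $(1,1)$-part of an exact current \cite{Michelsohn}.
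\item A positive $\ddb$-closed current of bidegree $(1,1)$ that is supported on a compact divisor is a nonnegative combination of the currents of integration over its components \cite{AB1}.
\end{enumerate}

\begin{theo}\label{theo:balanced}
Let $M$ be as in Subsection \ref{subsec:fans}. Then $M$ admits a balanced metric if and only if
\begin{enumerate}
\item[(B)] there are positive numbers $a_1,\dots,a_m$ with $\sum a_i\lambda_i=0$.
\end{enumerate}
\end{theo}
\begin{proof}
Suppose that (B) fails. By Stiemke's theorem of the alternative, there is $\ell\in\g^*$ such that the numbers $\ell(\lambda_i)$ are nonnegative and not all zero. The pull-back of $D:=\sum\ell(\lambda_i)D_i$ to $X(\Delta)$ is a real combination of divisors of characters. The bundle $X(\Delta)\to M$ has contractible fibres, so $D$ has class zero in $H^2(M;\R)$. A balanced metric $\omega$ would give $0=\int_D\omega^{N-1}>0$.

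Now assume (B). We construct closed semipositive $(N-1,N-1)$-forms. The main one is a smoothed version of the current of a tropical curve, compare \cite{BH}. For $a\in\g$ and a top-degree form $\mu$, put $P(a,\mu):=\iota_{JX_a}\iota_{X_a}\mu$. Then $\alpha\wedge P(a,\mu)=\alpha(X_a,JX_a)\mu$ for every $2$-form $\alpha$. If $\mu$ is $G$-invariant, then
\begin{equation}\label{eq:dP}
dP(a,\mu)=\iota_{X_a}L_{JX_a}\mu.
\end{equation}
Let $\mu_1$ be an invariant volume form on $M$, and let $P_0$ be the sum of the forms $P(a,\mu_1)$ as $a$ runs through a basis of $\f$. It is closed, because $JX_a=X_{Ia}$ for $a\in\f$.

Let $\mu_0$ be a $G^\C$-invariant volume form on $M^\circ$. For $r>0$ put
\[
b_i(x):=\int_0^\infty\chi_r(x-tv_i)\,dt,\qquad P_r:=\sum_ia_iP(\lambda_i,b_i\mu_0).
\]
Since $\partial_{\lambda_i}b_i=\chi_r$, equation \eqref{eq:dP} gives $dP_r=\chi_r\sum a_i\iota_{X_{\lambda_i}}\mu_0=0$.

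The closure in $M$ of the support of $b_i$ lies in the union of $M^\circ$ and the open orbit of $D_i$. Near $D_i$, the function $b_i$ does not depend on $x_i$. There $P(\lambda_i,\mu_0)$ is a constant volume form in the variables $\eta_\sigma$ and $\zeta_j$, $j\neq i$, of a chart with $i\in\sigma$. Hence $P_r$ is smooth on $M$, and $\int_{D_i}P_r>0$ for each $i$. Over $B_r$ all the $b_i$ are positive, and the $\lambda_i$ together with $\f$ span $E$ over $\C$. So $P_0+P_r$ is strictly positive over $B_r$.

Let $T\geq0$ be the $(1,1)$-part of an exact current. It is $\ddb$-closed, and it annihilates $P_0$ and all the $P_r$. Hence $T$ vanishes on $M^\circ$, and so $T=\sum t_i[D_i]$ with $t_i\geq0$. Pairing with $P_r$ gives $t_i=0$ for all $i$. Thus $T=0$, and $M$ is balanced.
\end{proof}

Conditions (P1) and (B) rarely hold together.

\begin{prop}\label{prop:linear}
If {\rm(P1)} and {\rm(B)} hold, then $u$ is linear.
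\end{prop}
\begin{proof}
Consider the piecewise linear functions
\[
Q_i(x):=\xi(x)(v_i)+\xi_i(x)-2\langle u(x),u_i\rangle.
\]
By \eqref{eq:polar}, $Q_i$ vanishes on the cones containing $v_i$. On any maximal cone $\sigma$, its derivative in the direction $v_i$ is $|u_\sigma v_i-u_i|^2\geq0$. For large $t$, the point $x+tv_i$ lies in a cone containing $v_i$. Hence $Q_i\leq0$.

By (B) we have $\sum a_iQ_i=\sum a_i\xi_i$. This function is linear and nonpositive, so it is zero. Thus every $Q_i$ is zero, and $u_\sigma v_i=u_i$ for all $\sigma$ and $i$.
\end{proof}

\begin{rema}
If $u$ is linear, then all the $\eta_\sigma$ coincide and the metric \eqref{eq:metric} is K\"ahler. So a manifold with a maximal torus action that is both pluriclosed and balanced is K\"ahler, in agreement with the conjecture of Fino and Vezzoni \cite{FV}.
\end{rema}

\section{LVMB manifolds and stresses}\label{sec:LVMB}
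\subsection{The criteria for LVMB manifolds}
We borrow the following notion from the rigidity theory of frameworks \cite{Connelly}.

\begin{defn}
A \emph{stress} on $\Sigma$ is a real symmetric $m\times m$ matrix $s$ such that $s_{ij}=0$ unless $i\sim j$, and $\sum_js_{ij}v_j=0$ for every $i$.
\end{defn}

To a stress $s$ we attach the Hermitian form
\[
\widehat s(\alpha):=\sum_{i,j}s_{ij}\,\alpha(u_i)\overline{\alpha(u_j)},\qquad\alpha\in\operatorname{Hom}_\C(\f,\C).
\]

\begin{lemm}\label{lemm:dual}
For a given $h$, the equations \eqref{eq:P1} are solvable if and only if $\sum s_{ij}\langle u_i,u_j\rangle=0$ for all stresses $s$. Condition {\rm(P1)} holds if and only if there is no stress for which $\widehat s$ is positive semidefinite and nonzero.
\end{lemm}
\begin{proof}
The stresses form the annihilator of the image of the linear map $(\xi_i)\mapsto(\xi_i(v_j)+\xi_j(v_i))_{i\sim j}$. This proves the first assertion.

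The number $\sum s_{ij}\langle u_i,u_j\rangle$ is the trace of $\widehat s$ with respect to $h$. By the separation theorem, a linear space of Hermitian forms is trace-free for some positive definite $h$ exactly when it contains no nonzero positive semidefinite form.
\end{proof}

The LVMB manifolds are the quotients $X(\Delta)/H$ in which $X(\Delta)$ is an open toric subvariety of a projective space $\C P^{d-1}$, see \cite{Battisti,Ishida1}. Then $\g=\R^d/\R(1,\dots,1)$. An index $k\in\{1,\dots,d\}$ is an \emph{indispensable point} if the $k$th coordinate hyperplane misses $X(\Delta)$. The $\lambda_i$ are the images of the standard basis vectors with the other indices.

\begin{theo}\label{theo:LVMB}
Let $M$ be an LVMB manifold that is neither a complex torus nor a projective space.
\begin{enumerate}
\item $M$ is balanced if and only if it has no indispensable point.
\item $M$ is pluriclosed if and only if there is no stress $s$ for which $\widehat s$ is positive semidefinite and nonzero.
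\end{enumerate}
\end{theo}
\begin{proof}
By hypothesis $m>0$ and $\f\neq0$. If there is an indispensable point, then the $\lambda_i$ are linearly independent. So (B) fails. No wall is flat, so (P2) holds and $M$ is pluriclosed exactly when (P1) holds.

If there is no indispensable point, then $\sum\lambda_i=0$ and (B) holds. The $\lambda_i$ span $\g$, so $u$ is not linear. By Proposition \ref{prop:linear}, (P1) fails, and $M$ is not pluriclosed. In both cases (2) follows from Lemma \ref{lemm:dual}.
\end{proof}

\subsection{Moment-angle manifolds}
Let $\Sigma$ be any complete simplicial fan in $V$, with ray generators $v_1,\dots,v_m$ and with $m-n$ even. Take $G=\R^m/\Z^m$. Let $\lambda_i$ be the standard basis of $\R^m$, and let $\f$ be the kernel of the map $\lambda_i\mapsto v_i$. Each complex structure $I$ on $\f$ gives an LVMB manifold $M(\Sigma,I)$ with one indispensable point. It is homeomorphic to the moment-angle manifold of the simplicial complex underlying $\Sigma$ \cite{PU}. In particular it is $2$-connected \cite{BP}.

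\begin{coro}\label{coro:moment}
The manifold $M(\Sigma,I)$ is pluriclosed for some $I$ if and only if $\Sigma$ has no nonzero positive semidefinite stress.
\end{coro}
\begin{proof}
For a stress $s$ we have $\sum s_{ij}u_i\otimes u_j=\sum s_{ij}\lambda_i\otimes\lambda_j$. This element of the symmetric square of $\f$ is therefore positive semidefinite and nonzero exactly when $s$ is. By separation, there is no such stress if and only if some Euclidean inner product on $\f$ satisfies $\sum s_{ij}\langle u_i,u_j\rangle=0$ for all stresses. Every Euclidean inner product on $\f$ is Hermitian for some $I$. Now apply Lemma \ref{lemm:dual} and Theorem \ref{theo:LVMB}.
\end{proof}

For instance, suppose that $n+1$ of the rays are pairwise adjacent. A linear relation $\sum a_iv_i=0$ among them gives the stress $(a_ia_j)$. So no $M(\Sigma,I)$ is pluriclosed in this case.

A positive semidefinite matrix is the Gram matrix of vectors $p_1,\dots,p_m$ in a Euclidean space. It is a stress if and only if
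\begin{equation}\label{eq:gram}
p_i\perp p_j\ \text{ for }i\not\sim j,\qquad\sum_i\ell(v_i)p_i=0\ \text{ for all }\ell\in V^*.
\end{equation}

\begin{lemm}\label{lemm:subdivision}
Suppose that \eqref{eq:gram} has only the zero solution for $\Sigma$. Then the same is true for the stellar subdivision of $\Sigma$ at $v_0:=v_1+v_2$, where $v_1$ and $v_2$ span a $2$-dimensional cone.
\end{lemm}
\begin{proof}
Let $p_0,\dots,p_m$ be a solution for the subdivision. A ray that is not adjacent to $v_1$ in $\Sigma$, or not adjacent to $v_2$, is not adjacent to $v_0$. Hence $p_1+p_0$, $p_2+p_0$, $p_3,\dots,p_m$ is a solution for $\Sigma$, and it must be zero. So $p_1=p_2=-p_0$. Since $v_1$ and $v_2$ are no longer adjacent, $p_1\perp p_2$, and all these vectors vanish.
\end{proof}

\begin{theo}\label{theo:nonLVM}
There is a $2$-connected pluriclosed LVMB manifold of complex dimension $7$ that is a holomorphic principal torus bundle over a non-projective nonsingular toric threefold. It is not biholomorphic to any LVM manifold.
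\end{theo}
\begin{proof}
For $k\in\Z/4$ let $b_k$ run through $(1,0,0)$, $(0,1,0)$, $(-1,0,0)$, $(0,-1,0)$. Put $y_\pm:=(0,0,\pm1)$ and $t_k:=b_k+y_+$. The cones spanned by
\[
\{y_-,b_k,b_{k+1}\},\quad\{y_+,t_k,t_{k+1}\},\quad\{t_k,b_k,b_{k+1}\},\quad\{t_k,t_{k+1},b_{k+1}\}
\]
are the maximal cones of a complete nonsingular fan $\Sigma_0$ in $\R^3$, which refines the fan of octants. Strict convexity across the wall $\{t_k,b_{k+1}\}$ means
\[
\phi(t_{k+1})+\phi(b_k)>\phi(t_k)+\phi(b_{k+1}).
\]
Summing over $k$ gives a contradiction, so $\Sigma_0$ is not polytopal.

Let $p$ be a solution of \eqref{eq:gram} for $\Sigma_0$. The three coordinate functions give
\[
p(y_+)+\sum_kp(t_k)=p(y_-),\qquad p(b_k)+p(t_k)=p(b_{k+2})+p(t_{k+2}).
\]
In each equation the two sides are orthogonal, so both sides vanish. Thus $p(y_-)=0$, $p(b_k)=-p(t_k)$ and $p(y_+)=-\sum p(t_k)$. The ray $t_k$ is adjacent neither to $t_{k+2}$ nor to $b_{k-1}$. Hence the four vectors $p(t_k)$ are mutually orthogonal. Finally, $y_+$ is not adjacent to $b_k$, so $0=p(y_+)\cdot p(b_k)=|p(t_k)|^2$. Therefore $p=0$.

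Let $\Sigma$ be the stellar subdivision of $\Sigma_0$ at $y_++t_0$. It is nonsingular and has $11$ rays. It is not polytopal, because the cones along the four walls above are unchanged. By Lemma \ref{lemm:subdivision} and Corollary \ref{coro:moment}, $M(\Sigma,I)$ is pluriclosed for some $I$. Its real dimension is $11+3$.

Since $\Sigma$ is nonsingular, $\exp\f$ is a subtorus that acts freely, with quotient the toric variety of $\Sigma$. The canonical foliation depends only on the complex manifold \cite{Ishida3}. It is transversely K\"ahler for LVM manifolds, but not when the fan is non-polytopal \cite{Ishida2}. This proves the last assertion.
\end{proof}

The base of this bundle carries no pluriclosed metric, by Theorem \ref{theo:pluriclosed} with $\f=0$. So the construction of Example \ref{exam:bundle} does not apply to it.

\begin{coro}
For every finite simplicial complex $L$ there is a $2$-connected compact pluriclosed manifold whose integral cohomology contains $\widetilde H^*(L;\Z)$ as a direct summand, up to a shift of degree.
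\end{coro}
\begin{proof}
After barycentric subdivision we may assume that $L$ is a flag complex on the vertices $1,\dots,n$, with $n\geq2$. Start with the fan of orthants in $\R^n$, with rays $\pm v_1,\dots,\pm v_n$. In \eqref{eq:gram}, the vectors attached to opposite rays are equal and orthogonal. So there is only the zero solution.

Subdivide the cone spanned by $v_i$ and $v_j$ for each pair $\{i,j\}\notin L$. If the number of rays minus $n$ is then odd, also subdivide the cone spanned by $-v_1$ and $-v_2$. Call the resulting fan $\Sigma$. By Lemma \ref{lemm:subdivision} and Corollary \ref{coro:moment}, some $M(\Sigma,I)$ is pluriclosed. The full subcomplex of $\Sigma$ on $v_1,\dots,v_n$ is $L$. The cohomology of a moment-angle manifold is the direct sum of the shifted reduced cohomologies of all full subcomplexes \cite{BP}, which gives the claim.
\end{proof}

\end{document}
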